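\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[JB$^*$-triples of numerical index one]{A short proof that JB$^*$-triples of numerical index one are commutative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 47A12; Secondary 46L70, 46B20, 17C65}
\keywords{Numerical index, JB$^*$-triple, commutativity, hermitian operator, Peirce decomposition}

\begin{abstract}
Li, Liu and Peralta recently proved that the numerical index of a non-commutative JB$^*$-triple is at most $\frac12$, so that a JB$^*$-triple has numerical index one exactly when it is commutative. We give a short proof of their theorem, based on the Peirce rules, the functional calculus of one element, and the equality of norm and spectral radius for hermitian operators. It needs no Cartan factors, no transitivity theorem and no division into cases.
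\end{abstract}

\maketitle

\section{Introduction}

The numerical index measures how much of the norm of an operator can be recovered from its numerical range. Given a complex Banach space $X$, let $\Pi(X)$ be the set of pairs $(x,\varphi)\in X\times X^*$ with $\|x\|=\|\varphi\|=\varphi(x)=1$. The \emph{numerical radius} of a bounded linear operator $T$ on $X$ and the \emph{numerical index} of $X$ are
\[
v(T)=\sup\{|\varphi(Tx)| : (x,\varphi)\in\Pi(X)\},\qquad
n(X)=\inf\{v(T):\|T\|=1\}.
\]
Whenever we speak of $n(X)$, we assume that $X\neq\{0\}$.\smallskip

Transposition preserves the numerical radius \cite[\S 9, Corollary 6]{BD}, whence
\begin{equation}\label{eq duality}
n(X^{**})\le n(X^*)\le n(X)\le 1 .
\end{equation}
It can happen that $n(X^*)<n(X)=1$ \cite{BKMW}. C$^*$-algebras behave better: Huruya \cite{Hu}, building on \cite{CDM}, showed that their index is $1$ in the commutative case and $\frac12$ in all other cases. The same alternative holds for JB$^*$-algebras, with associativity in place of commutativity \cite{ILR,KMR}.\smallskip

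In 2008 Mart\'{\i}n \cite{Ma08} asked whether numerical index one passes from $X$ to $X^*$ for JB$^*$-triples and for preduals of JBW$^*$-triples. He settled the case of preduals in \cite{Ma09}. Cabezas and Peralta \cite{CP} proved that commutative JB$^*$-triples have index one. They also obtained $n(E)\le\frac12$ when $E$ is a non-commutative JBW$^*$-triple, and when the atomic part of $E^{**}$ contains a Cartan factor of rank at least two. Li, Liu and Peralta \cite{LLP} completed the solution by showing that $n(E)\le \frac12$ for every non-commutative JB$^*$-triple $E$.\smallskip

The proof in \cite{LLP}, the only one we know of, embeds $E$ in a sum of Cartan factors by the Gelfand--Naimark theorem \cite{FR86}, and lifts minimal tripotents to $E$ by the Kadison-type transitivity theorem of \cite{BFMP}. It then divides into two cases. If some factor has rank at least two, a computation with $2\times 2$ matrices produces a non-associative inner ideal, to which results of \cite{ILR} and \cite{CP} apply. If all factors are Hilbert spaces, the numerical radii of a family of operators $L(x,y)=\{x,y,\cdot\}$ are estimated coordinate by coordinate, and the bound $\frac12$ appears in the limit.\smallskip

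This note proves the same result (Theorem~\ref{t main}) in two short steps. First, if $E$ is not commutative, there are a tripotent $e\in E^{**}$ and a non-zero $b\in E$ in its Peirce-$1$ space such that $L(b,e)$ and $L(e,b)$ leave $E$ invariant (Lemma~\ref{l pair}). Second, for any tripotent $e$ and any $b$ in its Peirce-$1$ space, one of these two operators has numerical radius at most half its norm (Theorem~\ref{t half}). We compare the radius with the norm without computing either, and this is why rank plays no role. The characterisation of commutativity, and the version for weak$^*$-dense subtriples given in \cite{LLP}, follow as Corollaries~\ref{c index one} and~\ref{c dense}.\smallskip

Several ideas come from earlier work. Testing the index on operators $L(x,y)$ is taken from the Hilbert space case of \cite{LLP}. That Peirce-$1$ spaces in $E^{**}$ detect non-commutativity is known from Dineen and Timoney \cite[Theorem 4.3]{DT} and from \cite[\S 2]{CP}; we prove the form we need directly. The element $b$ is modelled on the square-zero elements $f(a)zg(a)$, with $fg=0$, in the usual proof of Kaplansky's commutativity criterion for C$^*$-algebras. Theorem~\ref{t half} replaces the fact, used in \cite{CDM,Hu}, that the numerical radius of such an element is half its norm. The rotations in its proof are those of \cite[Lemma 1.1]{FR85}, and the hermitian symmetry used there is that of the forms in \cite[Proposition 1.2]{BF}.

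\subsection*{Background: hermitian operators, Peirce spaces and functional calculus}\ \smallskip

\noindent An operator $H$ on $X$ is \emph{hermitian} if $\varphi(Hx)$ is real for all $(x,\varphi)\in\Pi(X)$. In that case $\exp(i\theta H)$ is a surjective isometry for every real $\theta$ \cite[\S\S 5 and 9]{BD}, and Sinclair's theorem \cite{Si} says that $\|H\|$ is the spectral radius of $H$:
\begin{equation}\label{eq Sinclair}
\|H\|=\lim_{k\to\infty}\|H^k\|^{1/k}.
\end{equation}

A \emph{JB$^*$-triple} \cite{Ka} is a complex Banach space $E$ carrying a continuous product $\{x,y,z\}=L(x,y)z$, linear and symmetric in $x,z$ and conjugate linear in $y$, such that
\[
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\})
\]
and each $L(a,a)$ is hermitian, with non-negative spectrum and norm $\|a\|^2$. It is \emph{commutative} if the operators $L(x,y)$ commute with each other.\smallskip

A \emph{JBW$^*$-triple} is a JB$^*$-triple with a predual. Its product is separately weak$^*$-continuous \cite{BT}, so it is commutative as soon as it has a commutative weak$^*$-dense subtriple. The bidual of a JB$^*$-triple $E$ is a JBW$^*$-triple whose product extends that of $E$ \cite{Di}. For $x,y\in E$, the operator $L(x,y)$ on $E^{**}$ is weak$^*$-continuous, and is therefore the bitranspose of $L(x,y)|_E$. Hence
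\begin{equation}\label{eq restriction}
\|L(x,y)|_E\|=\|L(x,y)\|,\qquad v(L(x,y)|_E)=v(L(x,y))\qquad (x,y\in E).
\end{equation}

An element $e$ of a JB$^*$-triple $W$ is a \emph{tripotent} if $\{e,e,e\}=e$. Then $W=W_2(e)\oplus W_1(e)\oplus W_0(e)$, where $W_j(e)=\ker\big(L(e,e)-\frac j2 I\big)$, and the projection onto $W_1(e)$ is $P_1(e)=4L(e,e)(I-L(e,e))$. With $W_j(e)=\{0\}$ for $j\notin\{0,1,2\}$, the \emph{Peirce rules} are
\begin{gather}
\{W_i(e),W_j(e),W_k(e)\}\subseteq W_{i-j+k}(e),\label{eq Peirce}\\
L(x,y)=L(y,x)=0\qquad (x\in W_2(e),\ y\in W_0(e)).\label{eq orthogonal}
\end{gather}
We also have
\begin{equation}\label{eq max}
\|x+y\|=\max\{\|x\|,\|y\|\}\qquad (x\in W_2(e),\ y\in W_0(e)).
\end{equation}
For these facts see \cite[\S 1]{FR85}, and in particular \cite[Lemma 1.3]{FR85} for \eqref{eq max}.\smallskip

Finally, let $a$ be a non-zero element of a JB$^*$-triple $E$. By \cite[Corollary 1.15]{Ka} there are a set $\Omega\subseteq(0,\|a\|]$, with $\Omega\cup\{0\}$ compact, and an isometric triple homomorphism $C_0(\Omega)\to E$ sending the function $t\mapsto t$ to $a$. Its bitranspose is again a triple homomorphism, by separate weak$^*$-continuity, and $C_0(\Omega)^{**}$ contains the bounded Borel functions on $\Omega$ as a C$^*$-subalgebra. We thus get a linear isometry $f\mapsto f(a)$ from the bounded real Borel functions on $\Omega$ into $E^{**}$, with
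\[
\{f(a),g(a),h(a)\}=(fgh)(a),\qquad\text{and}\qquad f(a)\in E\ \text{ if } f\in C_0(\Omega).
\]
By dominated convergence, it takes bounded pointwise convergent sequences to weak$^*$-convergent ones. If $r$ denotes the image of the constant function $1$, then
\begin{equation}\label{eq calculus}
L(f(a),f(a))=L(f^2(a),r)\quad\text{on } E^{**}.
\end{equation}
Indeed, the indicator functions of two disjoint Borel sets give tripotents $p,q$ with $\{p,p,q\}=0$, so that $L(p,q)=0$ by \eqref{eq orthogonal}. This proves \eqref{eq calculus} for simple functions, and uniform approximation gives the general case.

\section{The numerical index in the non-commutative case}

A JB$^*$-triple need not contain a non-zero tripotent. Our first lemma finds a tripotent in the bidual which, when paired with a suitable Peirce-$1$ element, can be replaced by an element of the triple itself.

\begin{lemma}\label{l pair}
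Let $E$ be a non-commutative JB$^*$-triple and let $W=E^{**}$. There exist a tripotent $e\in W$ and elements $b,c\in E$ such that
\[
0\neq b\in W_1(e),\qquad L(b,e)=L(b,c),\qquad L(e,b)=L(c,b).
\]
\end{lemma}

\begin{proof}
By polarisation, there are $a,x,y\in E$ such that $L(a,a)$ does not commute with $L(x,y)$. We use the functional calculus of $a$. For $s>0$, let $\chi_s$ be the indicator function of $(s,\infty)$. On $\Omega$, the function $t^2$ is a uniform limit of linear combinations of the $\chi_s$. By \eqref{eq calculus}, $L(a,a)$ lies in the closed linear span of the operators $L(\chi_s(a),\chi_s(a))$. We can therefore fix $s>0$ such that, for the tripotent $u=\chi_s(a)$, the operator $L(u,u)$ does not commute with $L(x,y)$.

It follows that $P_1(u)\ne0$. Otherwise we could write $x=x_2+x_0$ and $y=y_2+y_0$ with $x_j,y_j\in W_j(u)$, and by the Peirce rules $L(x,y)=L(x_2,y_2)+L(x_0,y_0)$ would preserve the eigenspaces of $L(u,u)$. Since $P_1(u)$ is weak$^*$-continuous, there is $z\in E$ with $P_1(u)z\neq0$.\smallskip

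Put $s_n=s+\frac1n$. Let $f_n$ be the continuous function which is $0$ on $[0,s_{n+1}]$, is $1$ on $[s_n,\infty)$, and is affine in between. Consider the elements $a_n=f_n(a)\in E$ and the tripotents $e_n=\chi_{s_n}(a)\in W$. As $f_n^2\to\chi_s$ boundedly and pointwise, \eqref{eq calculus} shows that $L(a_n,a_n)w\to L(u,u)w$ in the weak$^*$ topology for every $w\in W$. Taking iterated weak$^*$ limits,
\[
\lim_m\,\lim_n\, L(a_m,a_m)\big(I-L(a_n,a_n)\big)z=\tfrac14P_1(u)z\ne0 .
\]
So we may choose $m$, and then $n\ge m+2$, such that
\[
b:=L(a_m,a_m)\big(I-L(a_n,a_n)\big)z\in E\setminus\{0\}.
\]

Let $k\in\{m+1,m+2\}$. From $\chi_{s_k}f_m=f_m$ and $\chi_{s_k}f_n=\chi_{s_k}$ we get $a_m\in W_2(e_k)$ and $a_n-e_k\in W_0(e_k)$. By the Peirce rules, the operators
\[
L(a_m,a_m)\quad\text{and}\quad I-L(a_n,a_n)=I-L(e_k,e_k)-L(a_n-e_k,a_n-e_k)
\]
preserve each Peirce space of $e_k$, the first vanishes on $W_0(e_k)$, and the second vanishes on $W_2(e_k)$. Their product thus has range in $W_1(e_k)$, and
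\[
b\in W_1(e_{m+1})\cap W_1(e_{m+2}).
\]

Set $e=e_{m+1}$ and $c=a_{m+1}$, and let $p=e_{m+2}-e_{m+1}$ be the tripotent given by the interval $(s_{m+2},s_{m+1}]$. The function $f_{m+1}-\chi_{s_{m+1}}$ vanishes off this interval, so $c-e\in W_2(p)$. On the other hand $b\in W_0(p)$, because \eqref{eq calculus} gives
\[
L(p,p)b=L(e_{m+2},e_{m+2})b-L(e_{m+1},e_{m+1})b=\tfrac12b-\tfrac12b=0 .
\]
Hence $L(b,c-e)=L(c-e,b)=0$ by \eqref{eq orthogonal}.
\end{proof}

The constant $\frac12$ comes from the following inequality, which is valid in every JB$^*$-triple.

\begin{theorem}\label{t half}
Let $e$ be a tripotent in a JB$^*$-triple $W$, and let $b\in W_1(e)$. Then
\[
v(L(b,e))=v(L(e,b))\le\tfrac12\max\{\|L(b,e)\|,\|L(e,b)\|\}.
\]
\end{theorem}

\begin{proof}
Write $S=L(b,e)$, $T=L(e,b)$, $H=S+T$, $M=\max\{\|S\|,\|T\|\}$ and $W_j=W_j(e)$. We show that $2v(S)=2v(T)\le\|H\|\le M$. By \eqref{eq Peirce},
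\begin{equation}\label{eq shift}
S(W_j)\subseteq W_{j-1},\qquad T(W_j)\subseteq W_{j+1}.
\end{equation}

For $\lambda=\exp(i\theta)$ with $\theta$ real, the operator
\[
H_\lambda:=\lambda S+\overline\lambda T=L(e+\lambda b,e+\lambda b)-L(e,e)-L(b,b)
\]
is hermitian. The surjective isometry $U=\exp(2i\theta L(e,e))$ acts on $W_j$ as multiplication by $\lambda^j$. Thus \eqref{eq shift} gives $H_\lambda=U^{-1}HU$, and $\|H_\lambda\|=\|H\|$. Let $(x,\varphi)\in\Pi(W)$. Since $\lambda\varphi(Sx)+\overline\lambda\varphi(Tx)$ is real whenever $|\lambda|=1$, we have $\varphi(Tx)=\overline{\varphi(Sx)}$. Consequently,
\[
2|\varphi(Sx)|=2|\varphi(Tx)|=\max_{|\lambda|=1}\varphi(H_\lambda x)\le\|H\|,
\]
and so $2v(S)=2v(T)\le\|H\|$.\smallskip

By \eqref{eq shift}, $H$ maps each of the subspaces $W_1$ and $W_2\oplus W_0$ into the other. If $x\in W_1$, then $Sx\in W_0$ and $Tx\in W_2$, and \eqref{eq max} yields
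\[
\|Hx\|=\max\{\|Sx\|,\|Tx\|\}\le M\|x\| .
\]
When $H$ is applied repeatedly to a vector $w$ in either subspace, every second application is to a vector of $W_1$. Hence $\|H^{2k}w\|\le (M\|H\|)^k\|w\|$ for such $w$, and
\[
\|H^{2k}\|\le \big(\|P_1(e)\|+\|I-P_1(e)\|\big)\,(M\|H\|)^k\qquad(k\ge1).
\]
As $H$ is hermitian, \eqref{eq Sinclair} gives $\|H\|^2\le M\|H\|$, that is, $\|H\|\le M$.
\end{proof}

We can now prove the theorem of Li, Liu and Peralta \cite{LLP}, with the small addition that a single operator $L(x,y)$ witnesses the bound.

\begin{theorem}\label{t main}
If $E$ is a non-commutative JB$^*$-triple, then $n(E)\le\frac12$. More precisely, there are $x,y\in E$ such that the operator $L(x,y)$ on $E$ is non-zero and satisfies $v(L(x,y))\le\frac12\|L(x,y)\|$.
\end{theorem}

\begin{proof}
Take $e,b,c$ from Lemma~\ref{l pair}. Of the two operators $L(b,e)=L(b,c)$ and $L(e,b)=L(c,b)$ on $E^{**}$, let $R$ be one of largest norm. Then $R\neq0$, since $L(b,e)e=\frac12b\ne0$, and $v(R)\le\frac12\|R\|$ by Theorem~\ref{t half}. Because $b,c\in E$, the operator $R$ leaves $E$ invariant, and by \eqref{eq restriction} its restriction has the same norm and the same numerical radius.
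\end{proof}

The answer to Mart\'{\i}n's question follows, as in \cite{LLP}. The statement that commutative JB$^*$-triples have index one is from \cite{CP}; we include the standard argument for it.

\begin{corollary}\label{c index one}
For a non-zero JB$^*$-triple $E$, these conditions are equivalent:
\begin{enumerate}[$(a)$]
\item $E$ is commutative;
\item $n(E^{**})=1$;
\item $n(E^*)=1$;
\item $n(E)=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications $(b)\Rightarrow(c)\Rightarrow(d)$ hold by \eqref{eq duality}, and $(d)\Rightarrow(a)$ by Theorem~\ref{t main}.

Assume $(a)$, so that $W=E^{**}$ is a commutative JBW$^*$-triple. Its closed unit ball has an extreme point $u$, and every such point is a tripotent with $W_0(u)=\{0\}$ \cite[Proposition 3.5]{KU}. For $b\in W_1(u)$,
\[
\tfrac12b=L(b,u)L(u,u)u=L(u,u)L(b,u)u=\tfrac14b,
\]
so $b=0$. Thus $W=W_2(u)$, which is a unital JB$^*$-algebra under $x\circ y=\{x,u,y\}$ (see \cite[Theorem 2.2]{BKU} and \cite[Theorem 3.7]{KU}). This product is associative, as the operators $L(x,u)$ commute. Hence $W$ is a commutative unital C$^*$-algebra, that is, a space $C(K)$, and such spaces have numerical index one \cite{DMPW}.
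\end{proof}

We finish by recovering the form of the estimate stated in \cite[Theorem 2.2]{LLP}. Each of the two hypotheses considered there provides a Cartan factor of dimension at least two.

\begin{corollary}\label{c dense}
Let $E$ be a weak$^*$-dense JB$^*$-subtriple of a non-commutative JBW$^*$-triple $W$. Then $n(E)\le\frac12$. This applies whenever $W$ is an $\ell_\infty$-sum of Cartan factors, one of which has dimension at least two.
\end{corollary}

\begin{proof}
By separate weak$^*$-continuity $E$ is not commutative, and Theorem~\ref{t main} applies. For the last assertion, the preceding proof shows that a commutative JBW$^*$-triple is a commutative von Neumann algebra. If its dimension is at least two, it has a non-trivial weak$^*$-closed ideal, and so it is not a Cartan factor.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} T. Barton and Y. Friedman, Grothendieck's inequality for JB$^*$-triples and applications, \emph{J. London Math. Soc. (2)} \textbf{36} (1987), 513--523.

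\bibitem{BT} T. Barton and R.M. Timoney, Weak$^*$-continuity of Jordan triple products and its applications, \emph{Math. Scand.} \textbf{59} (1986), 177--191.

\bibitem{BD} F.F. Bonsall and J. Duncan, \emph{Numerical Ranges of Operators on Normed Spaces and of Elements of Normed Algebras}, London Math. Soc. Lecture Note Ser. 2, Cambridge University Press, 1971.

\bibitem{BKMW} K. Boyko, V. Kadets, M. Mart\'{\i}n and D. Werner, Numerical index of Banach spaces and duality, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{142} (2007), 93--102.

\bibitem{BKU} R. Braun, W. Kaup and H. Upmeier, A holomorphic characterization of Jordan C$^*$-algebras, \emph{Math. Z.} \textbf{161} (1978), 277--290.

\bibitem{BFMP} L.J. Bunce, F.J. Fern\'andez-Polo, J. Mart\'{\i}nez Moreno and A.M. Peralta, A Sait\^o--Tomita--Lusin theorem for JB$^*$-triples and applications, \emph{Q. J. Math.} \textbf{57} (2006), 37--48.

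\bibitem{CP} D. Cabezas and A.M. Peralta, Estimations of the numerical index of a JB$^*$-triple, arXiv:2302.14773.

\bibitem{CDM} M.J. Crabb, J. Duncan and C.M. McGregor, Characterizations of commutativity for C$^*$-algebras, \emph{Glasgow Math. J.} \textbf{15} (1974), 172--175.

\bibitem{Di} S. Dineen, Complete holomorphic vector fields on the second dual of a Banach space, \emph{Math. Scand.} \textbf{59} (1986), 131--142.

\bibitem{DT} S. Dineen and R.M. Timoney, The centroid of a JB$^*$-triple system, \emph{Math. Scand.} \textbf{62} (1988), 327--342.

\bibitem{DMPW} J. Duncan, C.M. McGregor, J.D. Pryce and A.J. White, The numerical index of a normed space, \emph{J. London Math. Soc. (2)} \textbf{2} (1970), 481--488.

\bibitem{FR85} Y. Friedman and B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356} (1985), 67--89.

\bibitem{FR86} Y. Friedman and B. Russo, The Gelfand--Naimark theorem for JB$^*$-triples, \emph{Duke Math. J.} \textbf{53} (1986), 139--148.

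\bibitem{Hu} T. Huruya, The normed space numerical index of C$^*$-algebras, \emph{Proc. Amer. Math. Soc.} \textbf{63} (1977), 289--290.

\bibitem{ILR} B. Iochum, G. Loupias and A. Rodr\'{\i}guez-Palacios, Commutativity of C$^*$-algebras and associativity of JB$^*$-algebras, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{106} (1989), 281--291.

\bibitem{KMR} A. Kaidi, A. Morales and A. Rodr\'{\i}guez-Palacios, Geometrical properties of the product of a C$^*$-algebra, \emph{Rocky Mountain J. Math.} \textbf{31} (2001), 197--213.

\bibitem{Ka} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183} (1983), 503--529.

\bibitem{KU} W. Kaup and H. Upmeier, Jordan algebras and symmetric Siegel domains in Banach spaces, \emph{Math. Z.} \textbf{157} (1977), 179--200.

\bibitem{LLP} L. Li, S. Liu and A.M. Peralta, Numerical index one characterises commutative JB$^*$-triples, arXiv preprint, September 2026.

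\bibitem{Ma08} M. Mart\'{\i}n, The alternative Daugavet property of C$^*$-algebras and JB$^*$-triples, \emph{Math. Nachr.} \textbf{281} (2008), 376--385.

\bibitem{Ma09} M. Mart\'{\i}n, Positive and negative results on the numerical index of Banach spaces and duality, \emph{Proc. Amer. Math. Soc.} \textbf{137} (2009), 3067--3075.

\bibitem{Si} A.M. Sinclair, The norm of a hermitian element in a Banach algebra, \emph{Proc. Amer. Math. Soc.} \textbf{28} (1971), 446--450.

\end{thebibliography}

\end{document}
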